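\documentclass[intlimits]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hel}{H_{el}}
\newcommand{\Lel}{L_{el}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Decay of Quasi-Stationary States]{A Short Proof of the Decay Law for
Quasi-Stationary States in Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary time-dependent proof of the theorem of Hasler, Herbst,
and Huber on the exponential decay of excited states in the Pauli-Fierz model.
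It uses neither complex dilations nor the Feshbach map. The error, uniform in
time, improves from $\cO(g^\epsilon)$, $\epsilon<1/3$, to $\cO(g^{2/3})$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{sec:1}

The decay of excited atoms in the Pauli-Fierz model was studied by Bach,
Fr\"ohlich, and Sigal \cite{BFS98,BFS99}, who bounded the lifetime from above.
Hasler, Herbst, and Huber \cite{HHH} determined the survival amplitude of a
possibly degenerate level up to an error which is small uniformly in time.
Their proof rests on complex dilations and on a series of estimates for the
Feshbach operator taken from \cite{BFS99}. Abou Salem, Faupin, Fr\"ohlich, and
Sigal \cite{AFFS} treated a simple level without spin. They compare the
amplitude with the exponential of the exact resonance eigenvalue, with error
$\cO(g^{2/3})$, and rely on the renormalization group construction of that
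eigenvalue.

We prove the theorem of \cite{HHH} directly from the Schr\"odinger equation.
The only facts taken for granted are the textbook relative bounds listed in
Appendix \ref{app:A}. We solve the Heisenberg equation for the annihilation
operator, insert the solution into the equation for the amplitude, and obtain
a linear differential equation with a small source term.

This scheme is the source-field method of quantum optics \cite{AKE}. The
closest rigorous work we know is that of Amour and Nourrigat
\cite{AN21,AN22} on the reduced dynamics of observables. The steps just
described appear in \cite{AN21}, with a remainder of order $g^3\ln(1+t)$ in the
master equation. The uniform estimate in \cite{AN22} requires the dipole
approximation and an infrared regularization, and both papers omit the $A^2$
term. We avoid these restrictions by projecting the initial state onto a fixed
spectral window of the full Hamiltonian. The projection keeps the electrons
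localized for all times and suppresses the other atomic levels. It also adds
photons to the initial state, but their effect is square integrable in time,
and that is enough.

We use the model and the units of \cite{HHH}. The Hilbert space is
$\cH:=\cH_{el}\otimes\mathcal F$. Here $\cH_{el}$ is the antisymmetric subspace
of $L^2((\R^3\times\Z_2)^N)$, and $\mathcal F$ is the bosonic Fock space over
$\mathfrak h:=L^2(\R^3\times\Z_2)$, with vacuum $\Omega$. Inner products and
the map $f\mapsto a(f)$ are antilinear in their first argument. Let
$p_l:=-i\nabla_{x_l}$, $p:=\sum_lp_l=(p^1,p^2,p^3)$, and
\[
 \Hel:=-\Delta-\sum_{l=1}^N\frac{\mathcal Z}{|x_l|}
        +\sum_{l<l'}\frac1{|x_l-x_{l'}|},\qquad
 H_f:=\sum_{\mu}\int dk\,|k|\,a_\mu^*(k)a_\mu(k).
\]
The cutoff $\kappa$ is positive on $[0,\infty)$ and tends to $1$ at the origin.
It extends analytically to a sector around the positive axis, where it is
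bounded and decays faster than every inverse power. With real orthonormal
polarization vectors $\varepsilon_\mu(k)\perp k$ depending only on $k/|k|$,
define $G,F\in\mathfrak h^3$ by
\[
 G(k,\mu):=\frac{\kappa(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\mu(k),\qquad
 F:=-ik\times G.
\]
For $y\in\R^3$ put $G[y]:=e^{-ik\cdot y}G$ and $F[y]:=e^{-ik\cdot y}F$. The
fields are $A(y):=a^*(G[y])+a(G[y])$ and
$B(y):=\nabla\times A(y)=a^*(F[y])+a(F[y])$. The Hamiltonian is $H_g:=H_0+W$,
where $H_0:=\Hel+H_f$ and
\[
 W:=\sum_{l=1}^N\Big\{2g\,A(\alpha x_l)\cdot p_l+g^2:\!A(\alpha x_l)^2\!:
     +\,g\alpha\,\sigma_l\cdot B(\alpha x_l)\Big\},\qquad g:=\alpha^{3/2}.
\]

Let $E_0<E_1<\dots$ be the eigenvalues of $\Hel$ below its essential spectrum,
and let $P_i$ be their eigenprojections, which have finite rank. Fix $j\geq1$
and write $E:=E_j$, $P:=P_j$, and
$\delta:=\dist(E,\sigma(\Hel)\setminus\{E\})$. The level shift operator on
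$\ran P$ is
\begin{equation}\label{Eq:Z}
 Z:=\lim_{\eta\downarrow0}\,4\sum_\mu\int dk\;
 P\,(G(k,\mu)\cdot p)\,(\Hel-E+|k|-i\eta)^{-1}(G(k,\mu)\cdot p)\,P .
\end{equation}
Inserting $P+(1-P)$ next to the resolvent gives the two summands by which $Z$
is defined in \cite{HHH}.

\begin{theorem}\label{Thm:Main}
Suppose that $\Im Z:=\frac1{2i}(Z-Z^*)$ is strictly positive on $\ran P$. Then
there are $g_0,C>0$ such that
\begin{equation}\label{Eq:Main}
 \big|\langle\phi_1\otimes\Omega,e^{-isH_g}\phi_2\otimes\Omega\rangle
 -\langle\phi_1,e^{-is(E-g^2Z)}\phi_2\rangle\big|\leq Cg^{2/3}
\end{equation}
for all $0<g\leq g_0$, all $s\geq0$, and all unit vectors
$\phi_1,\phi_2\in\ran P$.
\end{theorem}

This contains \cite[Theorem 1]{HHH}, where the right side is $Cg^\epsilon$ with
$0<\epsilon<1/3$. Upper and lower bounds on the lifetime follow at once.

\begin{cor}
If in addition $Z\phi=\Gamma\phi$, $\|\phi\|=1$, and $\Phi:=\phi\otimes\Omega$,
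then $|\langle\Phi,e^{-isH_g}\Phi\rangle|=e^{-g^2s\Im\Gamma}+\cO(g^{2/3})$
uniformly in $s\geq0$.
\end{cor}

\begin{rem}\label{Rem:Partial}
The positivity of $\Im Z$ enters only through the bound
\begin{equation}\label{Eq:Damp}
 \|e^{-i\tau Z^*}\phi_1\|\leq e^{-\lambda\tau}\quad(\tau\geq0)
 \qquad\text{for some }\lambda>0.
\end{equation}
Thus \eqref{Eq:Main} holds for every $\phi_1$ satisfying \eqref{Eq:Damp}, with
$C$ depending on $\lambda$. In Appendix \ref{app:B} we apply this to the $2p$
states of hydrogen, a case left open in \cite[Remark 2]{HHH}.
\end{rem}

\section{Proof of the Main Result}\label{sec:2}

The proof uses four lemmas, which are stated and proved in Section \ref{sec:3}.
Throughout, $g$ is small, so that $g\leq\alpha\leq1$, and constants do not
depend on $g$, on time, or on $\phi_1,\phi_2$. Set
\[
 L:=H_g-E,\qquad L_0:=H_0-E,\qquad \Lel:=\Hel-E,\qquad
 J\chi:=\chi\otimes\Omega\quad(\chi\in\cH_{el}),
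\]
and let $Q$ be the spectral projection of $L$ for $[-\delta/2,\delta/2]$. We
study
\[
 \psi(s):=e^{-isL}QJ\phi_2\in\ran Q,\qquad u(s):=PJ^*\psi(s)\in\ran P.
\]
A function of $s\geq0$ is called $\cO(b)$ if its supremum norm is at most $Cb$,
and $\cO_2(b)$ if its norm in $L^2(0,\infty)$ is at most $Cb$.

We call $f\in\mathfrak h$ a \emph{profile} if
$f(k,\mu)=|k|^{n-1/2}\kappa(|k|)\,\beta(k/|k|,\mu)$ with an integer $n\geq0$
and a bounded measurable $\beta$. The components of $G$ and $F$, multiplied by
any monomial in $k$, are profiles. We write $f_t:=e^{it|k|}f$.

Since $\sum_\mu\int_{S^2}\varepsilon_\mu^m\varepsilon_\mu^n\,d\omega
=\frac{8\pi}3\delta_{mn}$, we have
\begin{equation}\label{Eq:c}
 4\langle G^m_t,G^n\rangle=\delta_{mn}\,c(t),\qquad
 c(t):=\frac8{3\pi}\int_0^\infty dr\,r\kappa(r)^2e^{-itr},
\end{equation}
and $|c(t)|\leq C(1+t)^{-2}$ by Lemma \ref{Lm:Corr}. Write the resolvent in
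\eqref{Eq:Z} as $i\int_0^\infty dt\,e^{-it(\Lel+|k|-i\eta)}$. Dominated
convergence then shows that the limit exists and that
\begin{equation}\label{Eq:ZTime}
 Z=i\int_0^\infty dt\,c(t)\,T(t),\qquad
 T(t):=\sum_{m=1}^3Pp^me^{-it\Lel}p^mP.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lm:Window} a),
\begin{equation}\label{Eq:Reduce}
 \langle J\phi_1,e^{-isH_g}J\phi_2\rangle
 =e^{-isE}\langle\phi_1,u(s)\rangle+\cO(g),\qquad \|u(0)-\phi_2\|\leq Cg.
\end{equation}
We shall show that
\begin{equation}\label{Eq:ODE}
 u'(s)=ig^2Zu(s)+\cO(g^2\alpha)+\cO_2(g^2).
\end{equation}
It suffices to test this against each vector $\phi$ of a fixed orthonormal
basis of $\ran P$. Since $L_0J\phi=0$,
\begin{equation}\label{Eq:Start}
 i\langle\phi,u'(s)\rangle=\langle WJ\phi,\psi(s)\rangle .
\end{equation}
In particular $u'=\cO(g)$, by \eqref{Eq:WJ}.

\emph{The multipole expansion:} The vector $WJ\phi$ is given by the three terms
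in \eqref{Eq:Vac}. Replace each factor $e^{-i\alpha k\cdot x_l}$ by its Taylor
polynomial of degree $2$ in the first term, of degree $1$ in the second, and of
degree $0$ in the third. By the decay of $\phi$ and $p_l\phi$ (Lemma
\ref{Lm:Loc}), the errors have norms of order $g\alpha^3$, $g\alpha^3$, and
$g^2\alpha$. As $\alpha^3=g^2$, we obtain
\begin{multline*}
 WJ\phi=2g\sum_ma^*(G^m)Jp^m\phi+Ng^2\sum_ma^*(G^m)^2J\phi\\
 +g\sum_\nu\alpha^{n_\nu}a^*(f^{(\nu)})J\chi_\nu+\cO(g^2\alpha).
\end{multline*}
The sum over $\nu$ is finite, $n_\nu\in\{1,2\}$, and the profiles $f^{(\nu)}$
and the vectors $\chi_\nu\in\cH_{el}$ do not depend on $g$. Insert this into
\eqref{Eq:Start} and move one creation operator of each term to the right. By
Lemma \ref{Lm:Field}, $a(f)\psi(s)=\cO(g)$ for each profile $f$. Hence the
second and third sums contribute $\cO(g^2\alpha)$. For the first sum we use
formula \eqref{Eq:Field} of the same lemma, together with \eqref{Eq:c}. The
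result is
\begin{equation}\label{Eq:Memory}
 i\langle\phi,u'(s)\rangle=-ig^2\int_0^sdt\,c(t)\,M(s,t)
 +\cO(g^2\alpha)+\cO_2(g^2),
\end{equation}
where $M(s,t):=\sum_m\langle e^{itL}Jp^m\phi,\,p^m\psi(s-t)\rangle$.

\emph{The memory term:} The vectors $p^m\phi$ lie in the Sobolev space $H^1$,
and $\|p^mQ\|\leq C$. So Lemma \ref{Lm:Window} c) gives
\[
 \Big|M(s,t)-\sum_m\langle p^me^{it\Lel}p^m\phi,\,J^*\psi(s-t)\rangle\Big|
 \leq Cgt .
\]
Here $\|p^me^{it\Lel}p^m\phi\|\leq C$, because $e^{it\Lel}$ is uniformly
bounded on $H^1$. Moreover, Lemma \ref{Lm:Window} b) and $u'=\cO(g)$ imply
$\|J^*\psi(s-t)-u(s)\|\leq Cg(1+t)$. Since $M$ and $T$ are also bounded,
\[
 |M(s,t)-\langle\phi,T(t)u(s)\rangle|\leq C\min\{1,g(1+t)\}
 \leq C\alpha(1+t)^{2/3}.
\]
The function $c(t)(1+t)^{2/3}$ is integrable. We may therefore replace $M(s,t)$
by $\langle\phi,T(t)u(s)\rangle$ in \eqref{Eq:Memory}, at the cost of
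$\cO(g^2\alpha)$. Extending the integral to infinity then costs at most
$Cg^2(1+s)^{-1}=\cO_2(g^2)$. By \eqref{Eq:ZTime}, the right side of
\eqref{Eq:Memory} becomes $-g^2\langle\phi,Zu(s)\rangle$ plus admissible
errors. This proves \eqref{Eq:ODE}.

\emph{Integration of the equation:} Choose $\lambda>0$ with $\Im Z\geq\lambda$.
Differentiating $\|e^{-i\tau Z^*}\phi_1\|^2$ gives \eqref{Eq:Damp}. Let $r_1$
and $r_2$ be the two error terms in \eqref{Eq:ODE}. Variation of constants and
the Cauchy-Schwarz inequality yield
\begin{align*}
 |\langle\phi_1,u(s)-e^{isg^2Z}u(0)\rangle|
 &\leq\int_0^sdt\,e^{-\lambda g^2(s-t)}\big(\|r_1(t)\|+\|r_2(t)\|\big)\\
 &\leq\frac{Cg^2\alpha}{\lambda g^2}+\frac{Cg^2}{\sqrt{2\lambda g^2}}
 \leq C'\alpha .
\end{align*}
As $\alpha=g^{2/3}$, the theorem follows from \eqref{Eq:Reduce} and
\eqref{Eq:Damp}.
\end{proof}

\section{Technical Lemmas}\label{sec:3}

Let $D:=\dom H_0$, with norm $\|\Psi\|_D:=\|(-\Delta+H_f+1)\Psi\|$. By
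\eqref{Eq:Rel}, $Q$ maps $\cH$ into $D$ with a bound uniform in $g$, and
$\|WQ\|\leq Cg$. Operators such as $p_l$ do not preserve antisymmetry, so norms
of single summands are taken in the space without this constraint.

The first lemma compares the coupled system with the free one. Part b) is the
argument of Davis and Kahan \cite{DK} for separated spectra.

\begin{lemma}\label{Lm:Window}
The following estimates hold.
\begin{itemize}
\item[a)] $\|(1-Q)J\phi\|_D\leq Cg\|\phi\|$ for $\phi\in\ran P$.
\item[b)] $\|(1-P)J^*Q\|\leq Cg$.
\item[c)] $\|(e^{itL}J-Je^{it\Lel})\chi\|\leq Cgt\|\chi\|_{H^1}$ for $t\geq0$
and $\chi\in\cH_{el}\cap H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The spectral theorem gives
\[
 \tfrac\delta2\|(1-Q)J\phi\|\leq\|L(1-Q)J\phi\|\leq\|LJ\phi\|=\|WJ\phi\|
 \leq Cg\|\phi\|.
\]
Now apply \eqref{Eq:Rel}.

b) Let $X:=(1-P)J^*Q$. From $\Lel J^*=J^*(L-W)$ on $D$ we get
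$\Lel X=XLQ-(1-P)J^*WQ$. Since $|\Lel|\geq\delta$ on $\ran(1-P)$, it follows
that $\delta\|X\|\leq\frac\delta2\|X\|+Cg$.

c) For $\chi\in H^2$, Duhamel's formula bounds the left side by
$\int_0^td\tau\,\|WJe^{i\tau\Lel}\chi\|$. This is at most
$Cgt\|\chi\|_{H^1}$ by \eqref{Eq:WJ}. The general case follows by density.
\end{proof}

Localization below the ionization threshold is well known \cite{BFS98,Gr}. We
include a short proof, which gives the uniformity in $g$. It combines the
preceding argument with the conjugation of Combes and Thomas \cite{CT}. Write
$\jx:=(1+|x|^2)^{1/2}$ for $x\in\R^{3N}$.

\begin{lemma}\label{Lm:Loc}
If $Y$ is one of the operators $1$, $p_l^m$, $A^m(\alpha x_l)$, then
$\|\jx^3YQ\|\leq C$. For $\phi\in\ran P$, the functions $\jx^3\phi$ and
$\jx^3p_l^m\phi$ are square integrable.
\end{lemma}

\begin{proof}
The operator $K:=\sum_{i\leq j}(E+\delta-E_i)P_i$ has finite rank, and
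$\Lel+K\geq\delta$. Let $\chi_R$ be the indicator function of $\{|x|\leq R\}$.
Fix $R$ with $\|K-\chi_RK\chi_R\|\leq\delta/4$, and put $V:=\|K\|\chi_R$. Then
$S:=L_0+V\geq\frac34\delta$. In particular $\|\Psi\|_D\leq C\|S\Psi\|$.

For $\gamma,\eta\in(0,1]$ let $\rho:=\gamma\jx/(1+\eta\jx)$ and $w:=e^\rho$.
The bounded functions $w^{\pm1}$ preserve $D$, and
$|\nabla\rho|+|\Delta\rho|\leq C\gamma$ uniformly in $\eta$. On $D$ we have
\[
 wLw^{-1}+V=S+W+2\nabla\rho\cdot\nabla+\Delta\rho-|\nabla\rho|^2
 +2ig\sum_lA(\alpha x_l)\cdot\nabla_{x_l}\rho .
\]
Applied to $\Psi$, the terms after $S$ have total norm at most
$C(g+\gamma)\|S\Psi\|$. Fix $\gamma$ so small that this is at most
$\frac14\|S\Psi\|$ for all small $g$. The identity
$(wLw^{-1}+V)wQ=(wQ)(LQ)+VwQ$ now gives
\[
 \tfrac34\|SwQ\|\leq\tfrac\delta2\|wQ\|+\|Vw\|\leq\tfrac23\|SwQ\|+C .
\]
The left side is finite, so $\|SwQ\|\leq C$ uniformly in $\eta$ and $g$.
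Letting $\eta\downarrow0$, we obtain
$\|e^{\gamma\jx}Q\Psi\|_D\leq C\|\Psi\|$ by monotone convergence and weak
compactness. The first claim follows, since $\jx^3Ye^{-\gamma\jx}$ is uniformly
bounded from $D$ to $L^2$. The argument also applies to $g=0$, where
$QJ\phi=J\phi$. This proves the second claim.
\end{proof}

The next lemma expresses that emitted photons leave the atom.

\begin{lemma}\label{Lm:Corr}
Let $f,f'$ be profiles and $h(t,y):=\langle f_t,e^{-ik\cdot y}f'\rangle$. Then
for $t\geq0$ and $y\in\R^3$
\[
 |h(t,y)|\leq C\,\frac{(1+|y|)^2}{(1+t)^2},\qquad
 |h(t,y)-h(t,0)|\leq C\,\frac{|y|(1+|y|)^2}{(1+t)^2}.
\]
\end{lemma}

\begin{proof}
In polar coordinates, $h(t,y)$ is the integral over $\omega\in S^2$ of a
bounded function times $q(t+\omega\cdot y)$, where
$q(\tau):=\int_0^\infty dr\,r^n\kappa(r)^2e^{-i\tau r}$ for some $n\geq1$. The
function $q$ is bounded. Turning the path of integration to the ray
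$\arg r=-\vartheta\sgn\tau$, with a small fixed $\vartheta>0$, shows that
$|q(\tau)|\leq C|\tau|^{-n-1}$. Hence $|q(\tau)|\leq C(1+|\tau|)^{-2}$. The
first bound follows from $1+t\leq(1+|t+\omega\cdot y|)(1+|y|)$. It applies to
$\nabla_yh$ as well, because $k^mf'$ is a profile. This gives the second bound.
\end{proof}

We can now compute the field near the atom. The square integrability in the
following proof is an instance of Kato smoothness \cite{Ka}.

\begin{lemma}\label{Lm:Field}
For each profile $f$ we have $a(f)\psi(s)=\cO(g)$ and
\begin{equation}\label{Eq:Field}
 a(f)\psi(s)=-2ig\int_0^sdt\,e^{-itL}\langle f_t,G\rangle\cdot p\,\psi(s-t)
 +\cO(g\alpha)+\cO_2(g).
\end{equation}
\end{lemma}

\begin{proof}
The canonical commutation relations give $[a(f_t),L]=a(|k|f_t)+gI_t$, where
\[
 I_t:=\sum_l\Big\{2\langle f_t,G[\alpha x_l]\rangle\cdot
 \big(p_l+gA(\alpha x_l)\big)
 +\alpha\langle f_t,F[\alpha x_l]\rangle\cdot\sigma_l\Big\}.
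\]
This is an identity of forms on $D$. Indeed, it holds on the dense subspace of
vectors with finitely many photons, and all terms are continuous on $D\times D$
by Appendix \ref{app:A}. As $\psi(s)\in\ran Q$, the function $\psi$ is
continuously differentiable with values in $D$. Also
$\frac d{dt}a(f_t)=-ia(|k|f_t)$ on $D$. Hence for $\Psi\in D$
\[
 \frac d{dt}\langle e^{itL}\Psi,a(f_t)\psi(s-t)\rangle
 =ig\langle e^{itL}\Psi,I_t\psi(s-t)\rangle .
\]
Integrating from $0$ to $s$, we find
\begin{equation}\label{Eq:Pull}
 a(f)\psi(s)=e^{-isL}a(f_s)\psi(0)-ig\int_0^sdt\,e^{-itL}I_t\,\psi(s-t).
\end{equation}

\emph{The integral:} The difference $I_t-2\langle f_t,G\rangle\cdot p$ is a
finite sum of the operators $p_l^m$, $A^m(\alpha x_l)$, and $\sigma_l^m$, each
multiplied from the left by a function of $x$. By Lemma \ref{Lm:Corr} and
$g\leq\alpha$, these functions are bounded by $C\alpha\jx^3(1+t)^{-2}$. Lemma
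\ref{Lm:Loc} therefore gives
\[
 \|(I_t-2\langle f_t,G\rangle\cdot p)Q\|\leq C\alpha(1+t)^{-2}.
\]
So the last term of \eqref{Eq:Pull} equals the integral term of
\eqref{Eq:Field} up to $\cO(g\alpha)$. That term is $\cO(g)$, since
$|\langle f_t,G\rangle|\leq C(1+t)^{-2}$.

\emph{The initial term:} It remains to show that $a(f_s)\psi(0)$ is both
$\cO(g)$ and $\cO_2(g)$. Let $\Theta:=(Q-1)J\phi_2$. Then
$a(f_s)\psi(0)=a(f_s)\Theta$, and $\|\Theta\|_D\leq Cg$ by Lemma
\ref{Lm:Window} a). The bound $\cO(g)$ follows from \eqref{Eq:Fock}. Next,
\[
 a(f_s)\Theta=\int_0^\infty dr\,e^{-isr}v(r),\qquad
 v(r):=r^2\sum_\mu\int_{S^2}d\omega\,\overline{f(r\omega,\mu)}\,
 a_\mu(r\omega)\Theta .
\]
We use Plancherel's theorem, the Cauchy-Schwarz inequality on $S^2$, and
$|f|^2\leq C/|k|$ to conclude that
\begin{multline*}
 \int_\R ds\,\|a(f_s)\Theta\|^2=2\pi\int_0^\infty dr\,\|v(r)\|^2\\
 \leq C\sum_\mu\int dk\,|k|\,\|a_\mu(k)\Theta\|^2
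 =C\|H_f^{1/2}\Theta\|^2\leq C'g^2 .\qedhere
\end{multline*}
\end{proof}

\appendix

\section{Standard Estimates}\label{app:A}

We list the textbook facts used above; see \cite{RS,Sp}. The Coulomb potential
is infinitesimally $\Delta$-bounded. Thus $\Hel$ has domain $\cH_{el}\cap H^2$
and form domain $\cH_{el}\cap H^1$, and $e^{it\Hel}$ is bounded on the latter
uniformly in $t$. The graph norm of $H_0$ is equivalent to $\|\cdot\|_D$.

Let $\|f\|_*:=\|(1+|k|^{-1/2})f\|$, and let $a^\#$ stand for $a$ or $a^*$. The
Cauchy-Schwarz inequality and the commutation relations give
\begin{equation}\label{Eq:Fock}
\begin{split}
 \|a^\#(f)\Psi\|&\leq C\|f\|_*\|(H_f+1)^{1/2}\Psi\|,\\
 \|a^\#(f)a^\#(f')\Psi\|&\leq C\|f\|_*\|f'\|_*\|(H_f+1)\Psi\|.
\end{split}
\end{equation}
Apply these bounds for each fixed $x$, and use
$\|(H_f+1)^{1/2}p_l^m\Psi\|\leq\|\Psi\|_D$. This gives the first of the
inequalities
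\begin{equation}\label{Eq:Rel}
 \|W\Psi\|\leq Cg\|\Psi\|_D,\qquad \|\Psi\|_D\leq C(\|L\Psi\|+\|\Psi\|).
\end{equation}
For small $g$ the second follows from the first, and $H_g$ is self-adjoint on
$D$ by the Kato-Rellich theorem. Finally, only creation operators contribute on
the vacuum. For $\chi\in\dom\Hel$ we therefore have
\begin{equation}\label{Eq:Vac}
 WJ\chi=\sum_l\Big\{2g\,a^*(G[\alpha x_l])\cdot p_l
 +g\alpha\,a^*(F[\alpha x_l])\cdot\sigma_l
 +g^2a^*(G[\alpha x_l])^2\Big\}J\chi,
\end{equation}
and hence
\begin{equation}\label{Eq:WJ}
 \|WJ\chi\|\leq Cg\|\chi\|_{H^1}.
\end{equation}

\section{The Hydrogen Atom}\label{app:B}

Let $N=1$. It is shown in \cite[Appendix B]{HHH} that $\Im Z$ is strictly
positive for $j\geq2$. For $j=1$ it vanishes on the $2s$ states. We check that
\eqref{Eq:Main} nevertheless holds when $\phi_1$ is a $2p$ state.

The operator $Z$ acts trivially on the spin and commutes with spatial
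rotations. By Schur's lemma, the $2p$ subspace reduces $Z$, and $Z$ acts on it
as a scalar $\Gamma$. Taking the imaginary part in \eqref{Eq:Z} gives, for a
normalized $2p$ state $\phi$,
\[
 \Im\Gamma=\tfrac83(E_1-E_0)\,\kappa(E_1-E_0)^2\sum_m\|P_0\,p^m\phi\|^2 .
\]
This is positive. Indeed, the $1s$ function is $e^{-\mathcal Z|x|/2}$, the
$2p$ functions are $x^me^{-\mathcal Z|x|/4}$, and the product of
$\partial_me^{-\mathcal Z|x|/2}$ with $x^me^{-\mathcal Z|x|/4}$ is negative
almost everywhere. Thus \eqref{Eq:Damp} holds with $\lambda=\Im\Gamma$, and
Remark \ref{Rem:Partial} applies.

\end{document}
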